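\documentclass[12pt,leqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{hyp}{Hypothesis}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\D{\mathcal{D}}
\def\A{\mathcal{A}}
\def\Rc{\mathcal{R}}
\def\e{\varepsilon}
\def\d{\,\mathrm{d}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Ground states form round droplets]{Ground states of stable potentials with slowly decaying attraction form round droplets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Blanc and Lewin asked for conditions on a stable pair potential under which its $N$-particle ground states form a macroscopic object. We give a necessary and sufficient condition, in every dimension $d\ge2$, when the attraction decays like $|x|^{-b}$ with $d<b<d+1$. We verify it for Lennard-Jones-type potentials with $b$ close to $d$ and, for every such $b$, for Kac potentials of large but fixed range. Their ground states have diameter of order $N^{1/d}$, fill a ball after rescaling, and have an energy with a two-term expansion. No crystallisation is assumed or proved.
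\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X\subset\R^d$, $d\ge2$, be a set of $N$ particles interacting through a radial potential $W$, with energy
\[
E(X):=\sum_{\{x,y\}\subset X}W(x-y).
\]
We call finite sets \emph{configurations} and write $E_N$ for the least energy of a configuration of $N$ particles. Configurations attaining it are \emph{minimisers}. Our potentials are stable, so $e:=\lim_{N}E_N/N$ is finite, and the \emph{excess} $S_N:=E_N-eN$ is nonnegative.

Stability keeps the particles from collapsing. It does not say that they gather into a piece of matter of size $N^{1/d}$, rather than a filament, a sheet or a sponge. To express the latter property one introduces
\[
\nu_X:=\frac1N\sum_{x\in X}\delta_{x/N^{1/d}} .
\]

\begin{defn}[Macroscopic object]
The potential $W$ \emph{forms a macroscopic object} if every sequence of minimisers $X_N$ with $N\to\infty$ has a subsequence along which, after translations, $\nu_{X_N}$ converges weakly-$*$ to a probability measure with a bounded and compactly supported density.
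\end{defn}

This notion is taken from the review of Blanc and Lewin \cite[Section 1.4]{BL}. They single out the search for conditions on $W$ that imply it as an important open problem. Our main result solves this problem for two explicit families of potentials. Neither family involves any dependence of $W$ on $N$.

\begin{thm}[Main result]\label{thm:main}
Let $0<\sigma<1$ and $b=d+\sigma$. Let $W$ be one of the following:
\begin{enumerate}
\item[(A)] a Lennard-Jones-type potential $C_{\rm r}|x|^{-a}-C_{\rm a}|x|^{-b}$ with $C_{\rm r},C_{\rm a}>0$, $a>b$ and $\sigma<\sigma_0$, where $\sigma_0>0$ depends only on $a$ and $d$;
\item[(B)] a Kac potential $W_0(x)-R^{-d}J(x/R)$ as in Hypothesis \ref{hyp:kac} below, with $R\ge R_0(W_0,J)$. An example is $|x|^{-a}-R^{\sigma}(R^2+|x|^2)^{-b/2}$ with $a>b$.
\end{enumerate}
Then $W$ forms a macroscopic object. More precisely:
\begin{enumerate}
\item There are $c,C>0$ such that every minimiser $X$ with $N$ particles satisfies $\diam X\le CN^{1/d}$ and
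\[
c\min\{r^d,N\}\le \#(X\cap B_r(x))\le 1+Cr^d\quad\text{for all }x\in X,\ r>0 .
\]
\item There is $\tau>0$ such that $E_N=eN+\tau N^{1-\sigma/d}+o(N^{1-\sigma/d})$.
\item If the minimisers have barycentre $0$, every limit point of $\nu_{X_N}$ has a radial nonincreasing density, which is bounded away from zero on a ball and vanishes outside it. If moreover
\begin{equation}\label{eq:small}
\prod_{j=1}^{d-1}\frac{j}{j-\sigma}\le 2,
\end{equation}
the whole sequence converges to the uniform probability measure on a ball depending only on $W$.
\end{enumerate}
\end{thm}

Condition \eqref{eq:small} holds for $\sigma\le1/2$ if $d=2$ and for $\sigma\le0.38$ if $d=3$. In case (A) we choose $\sigma_0$ so that it always holds. Behind Theorem \ref{thm:main} lies a characterisation that needs no smallness assumption.

\begin{thm}[Characterisation]\label{thm:char}
Let $W$ satisfy Hypotheses \ref{hyp:core} and \ref{hyp:tail}. The following are equivalent:
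\begin{enumerate}
\item[(a)] $\liminf_{N\to\infty}S_N/N^{1-\sigma/d}>0$;
\item[(b)] minimisers have diameter $O(N^{1/d})$;
\item[(c)] $W$ forms a macroscopic object.
\end{enumerate}
When they hold, so do conclusions (1)--(3) of Theorem \ref{thm:main}.
\end{thm}

The restriction $b<d+1$ is essential to our method. We prove nothing about the classical $12$--$6$ potential in dimension three or about Morse potentials. For the potentials in (A) with $\sigma_0\le\sigma<1$ we only reduce the question to (a). The constants $\sigma_0$ and $R_0$ are not optimised.

\medskip\noindent\textbf{Previous results and motivation.}
The results on macroscopic shape that we know of rest on some knowledge of the microscopic structure. On the line, Lennard-Jones ground states become periodic \cite{GR}. In the plane, Au Yeung, Friesecke and Schmidt \cite{AFS} obtained a macroscopic cluster for short-range potentials with a narrow well. They also obtained a hexagonal shape for sticky discs, whose ground states were found in \cite{HR}. In dimension three, Wulff shapes are known for particles confined to a given lattice \cite{CKL}. The crystallisation theorems \cite{Theil,FT} also need a narrow well, and \cite{FT} needs a three-body term. Recent results on optimal lattices \cite{CKMRV,OAI} concern repulsive interactions at a prescribed density, where there is no free surface.

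For general Lennard-Jones-type potentials, a uniform lower bound on the distance between particles is known \cite{Xue,Blanc}. We know of no upper bound on the diameter better than the linear one obtained by closing gaps, as in \cite[Section 4.1]{CP}. A bound of order $N^{1/d}$ is taken as an assumption, for potentials of finite range, in the study of dilute gases in \cite{JKM}.

The work closest to ours is that of Kubin and Ponsiglione \cite{KP}. They derive round shapes and fractional perimeters for hard spheres with an attractive tail $-|x|^{-d-\sigma}$. In the stable range, however, they switch the attraction off below a mesoscopic distance that grows with $N$, which leaves a packing problem at the microscopic scale. For a fixed potential the energy per particle $e$ is unknown, and any error proportional to $N$ is larger than the term that selects the shape. To our knowledge, Theorem \ref{thm:main} is the first result on the formation of a macroscopic object for a fixed stable pair potential in dimension $d\ge3$, with no lattice constraint.

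\medskip\noindent\textbf{Strategy of proof.}
We adapt the scheme that Ca\~nizo and Patacchini \cite{CP} devised for unstable potentials, whose minimisers stay bounded. By moving a single particle they obtain a Morrey bound and an approximate Euler--Lagrange equation. The latter forces a definite mass near every particle, which bounds the diameter, and $\Gamma$-convergence then identifies the limit.

For stable potentials the mass bound is needed at all scales up to $N^{1/d}$, so we move whole groups of particles. The resulting Euler--Lagrange estimate says that, in a minimiser, \emph{every} group of $k\le N/2$ particles is bound to the rest by an energy of at least $ck^{1-\sigma/d}$. It yields a lower Morrey bound through an iteration like the one used for nonlocal minimal surfaces in \cite{CRS}.

To avoid computing $e$ we cut a configuration into cubes of side $\ell$ and extend each piece by reflections. This is the chessboard idea of \cite{FILS,GLL}, which we implement by Neumann bracketing. The attractive tail can only gain from the operation, and the rest of the potential loses $O(\ell^{-\beta})$ per particle for some $\beta>\sigma$. As a consequence the density of a minimiser, once established at one large scale, persists up to the scale $N^{1/d}$.

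\medskip
Section \ref{sec:prelim} contains the hypotheses and some elementary estimates. The Euler--Lagrange and diameter estimates are in Section \ref{sec:prop}, and Theorem \ref{thm:char} is proved in Section \ref{sec:limit}. Section \ref{sec:reflect} develops the reflection argument and deduces Theorem \ref{thm:main}. The $\Gamma$-convergence statement used in Sections \ref{sec:prop} and \ref{sec:limit} is proved in Section \ref{sec:gamma}.

\section{Preliminaries and hypotheses}\label{sec:prelim}

We write $K(x):=|x|^{-d-\sigma}$ and $p:=1-\sigma/d$. Unless stated otherwise, $c$ and $C$ are positive constants depending only on $d$ and $W$.

\begin{hyp}\label{hyp:core}
$W$ is radial and continuous on $\R^d\setminus\{0\}$, and $\liminf_{x\to0}|x|^aW(x)>0$ for some $a>d$.
\end{hyp}

\begin{hyp}\label{hyp:tail}
There are $\lambda>0$ and $0<\sigma<\beta<1$ such that $W(x)=-\lambda K(x)+O(|x|^{-d-\beta})$ as $|x|\to\infty$.
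\end{hyp}

These two hypotheses are in force throughout. We fix $R_W$ such that $W\le-\lambda K/2$ for $|x|\ge R_W$. The next hypothesis implies them and is used only for case (B).

\begin{hyp}\label{hyp:kac}
$W=W_0-J_R$, where $J_R:=R^{-d}J(\cdot/R)$, $R\ge1$, and for some $0<\sigma<\beta<1$ the following holds. The function $W_0\ge0$ satisfies Hypothesis \ref{hyp:core} and is $O(|x|^{-d-\beta})$ at infinity. The function $J>0$ is radial and $C^1$, satisfies $|\nabla J|\le C(1+|x|)^{-d-\sigma}$, and equals $\lambda_0K+O(|x|^{-d-\beta})$ at infinity with $\lambda_0>0$.
\end{hyp}

Since $W$ is negative at infinity, minimisers exist for every $N$; see \cite[Section 1.2]{BL}. The following bound is classical \cite{Xue,Blanc}.

\begin{lem}\label{lem:sep}
There is $\delta\in(0,1]$ such that any two particles of any minimiser are at distance at least $\delta$.
\end{lem}

\begin{proof}
Let $r$ be the least distance in a minimiser $X$, attained at the particle $x$. Sending $x$ to infinity shows that $\sum_{y\ne x}W(x-y)\le0$. Since $W\ge-C(1+|\cdot|)^{-d-\sigma}$, for small $r$ this sum is at least $cr^{-a}-Cr^{-d}$. Hence $r$ is bounded below.
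\end{proof}

We call a finite or infinite set \emph{separated} if its points are at mutual distance at least $\delta$. For such a set $Y$, for $x\in Y$ and for $t>0$, comparison with an integral gives
\begin{equation}\label{eq:tail}
\sum_{y\in Y,\ |y-x|\ge t}|W(x-y)|\le C\min\{1,t^{-\sigma}\}.
\end{equation}
In particular $E_N\ge-CN$. Since $E_N$ is subadditive, $e=\inf_NE_N/N$ is finite and $S_N=o(N)$. Every configuration $Y$ therefore satisfies
\[
S(Y):=E(Y)-e\,\#Y\ge S_{\#Y}\ge0,
\]
where $S_0:=0$. For disjoint $Y,Z$ put $I(Y,Z):=\sum_{y\in Y,z\in Z}W(y-z)$, and define $\bar I$ in the same way with $|W|$. Then $S(Y\cup Z)=S(Y)+S(Z)+I(Y,Z)$.

Place two minimisers on opposite sides of a slab of width $R_W$, with one particle of each at distance exactly $R_W$. This gives
\begin{equation}\label{eq:slab}
S_{n+k}\le S_n+S_k-\tfrac\lambda2R_W^{-d-\sigma}\quad\text{for all }n,k\ge1 .
\end{equation}
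Taking $n=k$ shows that $S_k>0$. Condition (a) of Theorem \ref{thm:char} is thus equivalent to the following one.

\begin{defn}
$W$ is \emph{condensing} if there is $c_0>0$ with $S_k\ge c_0k^p$ for all $k$.
\end{defn}

By \eqref{eq:tail}, for $Y$ separated and $\Omega\subset\R^d$,
\begin{equation}\label{eq:cut}
\bar I(Y\cap\Omega,Y\setminus\Omega)\le C\sum_{x\in Y\cap\Omega}\min\{1,\dist(x,\partial\Omega)^{-\sigma}\}.
\end{equation}
A \emph{grid} of side $\ell$ is a translate of the tiling by the cubes $\ell(j+[0,1)^d)$, $j\in\Z^d$. We write $Q(x)$ for the cube containing $x$. If the grid is translated uniformly at random, then $\dist(x,\partial Q(x))\le t$ with probability at most $2dt/\ell$.

\begin{lem}\label{lem:cut}
Let $Y$ be a separated configuration and let $r,\ell>0$.
\begin{enumerate}
\item For every $z$ there is $r'\in[r,2r]$ such that $A:=Y\cap B_{r'}(z)$ satisfies
\[
\bar I(A,Y\setminus A)\le Cr^{-\sigma}\min\{\#(Y\cap B_{2r}(z)),\ \#(Y\setminus B_r(z))\}.
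\]
\item There is a grid of side $\ell$ with $\sum_QS(Y\cap Q)\le S(Y)+C\ell^{-\sigma}\#Y$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), apply \eqref{eq:cut} to the ball or to its complement and average over $r'$. For (2), apply it to each cube and average over the grid. The averages converge because $\sigma<1$.
\end{proof}

Finally we introduce the limiting functional. For $m>0$ let $G_m$ denote both the operator $m^2(m^2-\Delta)^{-1}$ on $L^2(\R^d)$ and its convolution kernel. The operators increase with $m$. The kernel $G_m=m^dG_1(m\,\cdot)$ is a strictly radially decreasing probability density with exponential decay, and $\|\nabla G_m\|_1=Cm$. By homogeneity,
\begin{equation}\label{eq:yukawa}
\lambda K=2\kappa\int_0^\infty G_m\,m^{\sigma-1}\d m,\qquad \kappa:=\frac{\lambda|\mathbb S^{d-1}|}{2\int|x|^\sigma G_1(x)\d x},
\end{equation}
so $\kappa/\lambda$ lies between two positive constants depending only on $d$. With $\|\cdot\|$ the $L^2$ norm, set
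\begin{align*}
\D(u)&:=\frac\lambda4\iint(u(x)-u(y))^2K(x-y)\d x\d y,\\
\D_T(u)&:=\kappa\int_0^T\big(\|u\|^2-\langle u,G_mu\rangle\big)m^{\sigma-1}\d m .
\end{align*}
Each $\D_T$ is continuous on $L^2$, and $\D_T(u)\uparrow\D(u)$ as $T\to\infty$ by \eqref{eq:yukawa}. Let $u^*$ be the symmetric decreasing rearrangement of $u\ge0$. The Riesz inequality and its equality case \cite[Theorems 3.7 and 3.9]{LL} state that $\langle u,G_mu\rangle\le\langle u^*,G_mu^*\rangle$, with equality only if $u$ is a translate of $u^*$.

\section{Properties of discrete minimisers}\label{sec:prop}

In this section $W$ is condensing. We use the following lemma, whose proof in Section \ref{sec:gamma} depends only on Sections \ref{sec:prelim} and \ref{sec:refl-ineq}.

\begin{lem}\label{lem:gamma}
There is a nonempty compact set $\Rc\subset(0,\infty)$ with the following properties. Let $\A$ be the set of measurable $u\colon\R^d\to\Rc\cup\{0\}$ with $\int u=1$, and let $\tau:=\inf_\A\D$, which is finite.
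\begin{enumerate}
\item There are a constant $D_0$ and configurations $Y_N\subset B_{D_0N^{1/d}}$ of $N$ particles with $\limsup_NS(Y_N)/N^p\le\tau$.
\item For any minimisers $X_N$ there are functions $v_N\colon\R^d\to\Rc\cup\{0\}$, supported within distance $o(1)$ of the support of $\nu_{X_N}$, such that $\int v_N\to1$, $\nu_{X_N}-v_N\d x\to0$ weakly-$*$, and
\[
\D_T(v_N)\le S_N/N^p+o(1)\quad\text{for every }T>0.
\]
\item $S_N/N^p\to\tau$.
\end{enumerate}
\end{lem}

In particular $\tau\ge c_0$, $S_k\le Ck^p$ for all $k$, and $S(Y_k)=S_k+o(k^p)$.

\subsection{Euler--Lagrange estimate}

\begin{thm}\label{thm:EL}
There is $c>0$ such that
\begin{equation}\label{eq:bind}
S_{n+k}\le S_n+S_k-ck^p\quad\text{for all }1\le k\le n .
\end{equation}
Consequently, if $X$ is a minimiser and $A\subset X$ with $\#A\le\#X/2$, then
\begin{equation}\label{eq:EL}
I(A,X\setminus A)\le-c(\#A)^p .
\end{equation}
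\end{thm}

To prove it we look for an almost empty place, close to many particles, where $k$ new particles can be inserted.

\begin{lem}\label{lem:void}
Let $M$ be large enough, let $k\ge1$, and put $r:=Mk^{1/d}$ and $t:=2D_0k^{1/d}$. Let $X$ be a minimiser with $n\ge M^dk$ particles. After a translation of $X$, we have $\#(X\cap B_{3r})\ge k$, and there is a cube $Q\subset B_r$ of side $4t$ with
\[
\#(X\cap Q)\le CM^{-d/p}k .
\]
The constant $C$ does not depend on $M$.
\end{lem}

\begin{proof}
Apply Lemma \ref{lem:cut}(2) with $\ell=r/\sqrt d$, and write $n_Q:=\#(X\cap Q)$. Since $r\le n^{1/d}$,
\[
c_0\,n\big(\max_Qn_Q\big)^{-\sigma/d}\le c_0\sum_Qn_Q^p\le S_n+Cnr^{-\sigma}\le Cnr^{-\sigma}.
\]
Some ball of radius $r$ therefore contains at least $cr^d\ge k$ particles.

Choose a continuous $\chi$ with $1_{B_{2r}}\le\chi\le1_{B_{3r}}$. The function $z\mapsto\sum_{x\in X}\chi(x-z)$ is at least $k$ somewhere and vanishes at infinity. It thus equals $k$ at some point, which we take as the origin. Then
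\[
\#(X\cap B_{2r})\le k\le\#(X\cap B_{3r}).
\]
Lemma \ref{lem:cut}(1) gives $A=X\cap B_{r'}$, with $r\le r'\le 2r$, such that $\bar I(A,X\setminus A)\le Ck^p$. By subadditivity,
\[
S(A)+S_{n-\#A}-Ck^p\le S_n\le S_{\#A}+S_{n-\#A},
\]
so $S(A)\le Ck^p$. Lemma \ref{lem:cut}(2), applied to $A$ with $\ell=4t$, now gives a grid for which
\[
c_0\sum_Q\#(A\cap Q)^p\le Ck^p.
\]
At least $cM^d$ of its cubes lie in $B_r$, where $A$ and $X$ coincide. We take the least populated of these.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:EL}]
We choose first $M$ and then $k_0$ large. Suppose that $k\ge k_0$ and $n\ge M^dk$. Take $X$ and $Q$ from Lemma \ref{lem:void}, and let $z$ be the centre of $Q$. By Lemma \ref{lem:cut}(1) there is $t'\in[t,2t]$ such that $H:=X\cap B_{t'}(z)$ satisfies
\[
\bar I(H,X\setminus H)\le CM^{-d/p}k^p,\qquad \#H\le k/2 .
\]
Send $H$ to infinity and insert $Y_k+z\subset B_{t/2}(z)$. The new particles are at distance at least $t/2\ge R_W$ from $X\setminus H$. At least $k/2$ particles of $X\setminus H$ are within distance $4r$ of all of them. Hence $I(Y_k+z,X\setminus H)\le-cM^{-d-\sigma}k^p$, and
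\begin{align*}
S_{n+k}&\le S(H)+S(X\setminus H)+S(Y_k)+I(Y_k+z,X\setminus H)\\
&\le S_n+S_k+\big(CM^{-d/p}-cM^{-d-\sigma}+o(1)\big)k^p ,
\end{align*}
where $o(1)\to0$ as $k\to\infty$. Since $d/p=d^2/(d-\sigma)>d+\sigma$, this proves \eqref{eq:bind} in the present case.

If $k\ge k_0$ and $k\le n<M^dk$, then \eqref{eq:bind} follows from Lemma \ref{lem:gamma}(3) and the inequality $n^p+k^p-(n+k)^p\ge(2-2^p)k^p$. If $k<k_0$, it follows from \eqref{eq:slab}.

Finally, for $N=\#X$ and $k=\#A$ we have $S_N\ge S_k+S_{N-k}+I(A,X\setminus A)$. Together with \eqref{eq:bind} this gives \eqref{eq:EL}.
\end{proof}

\subsection{Diameter estimates}

\begin{thm}\label{thm:diam}
There is $\theta>0$ such that every minimiser $X$ with $N$ particles satisfies
\[
\#(X\cap B_r(x))>\min\{\theta r^d,N/2\}\quad\text{for all }x\in X,\ r>0 .
\]
In particular $\diam X\le2(N/\theta)^{1/d}$.
\end{thm}

\begin{proof}
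Put $n(r):=\#(X\cap B_r(x))$ and $q(r):=n(r)/r^d$. Suppose that $n(2r)\le N/2$. Applying \eqref{eq:EL} to the set given by Lemma \ref{lem:cut}(1), we get $c\,n(r)^p\le Cr^{-\sigma}n(2r)$. In other words,
\[
q(r)^p\le C_0\,q(2r).
\]
Choose $\theta$ with $C_0\theta\le\theta^p$. If $n(r)\le N/2$ and $q(r)\le\theta$, then $q(2^{-j}r)\le\theta$ for all $j$ by induction. This is impossible because $n\ge1$.

For $r=(N/\theta)^{1/d}$, each ball $B_r(x)$ with $x\in X$ contains more than half of the particles. Any two of these balls therefore meet.
\end{proof}

\section{Many-particle limit}\label{sec:limit}

Theorem \ref{thm:diam} shows that (a) implies (b) in Theorem \ref{thm:char}, and (b) implies (c) by Lemma \ref{lem:sep}. The same two results give conclusion (1), while conclusion (2) is Lemma \ref{lem:gamma}(3). The next three lemmas complete the proof of Theorem \ref{thm:char}.

\begin{lem}
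If $W$ forms a macroscopic object, then it is condensing.
\end{lem}

\begin{proof}
Otherwise $S_N=o(N^p)$ along a subsequence. After a further extraction and translations, $\#(X_N\setminus B_r)=o(N)$, where $r$ is a fixed multiple of $N^{1/d}$. Lemma \ref{lem:cut}(1) gives $A\subset X_N\cap B_{2r}$ with $\#A=N-o(N)$ and $S(A)\le S_N+o(N^p)=o(N^p)$. The union of $A$ with a translate of $A$ by a vector of length $6r$ has excess at most $2S(A)-cN^2r^{-d-\sigma}$. This is negative for large $N$, a contradiction.
\end{proof}

\begin{lem}
Let $W$ be condensing and let $X_N$ be minimisers with barycentre $0$. Every limit point of $\nu_{X_N}$ has a density $u\in\A$ that minimises $\D$ on $\A$ and is radial and nonincreasing.
\end{lem}

\begin{proof}
By Theorem \ref{thm:diam}, the functions $v_N$ of Lemma \ref{lem:gamma}(2) are supported in a fixed ball. Along a subsequence they converge weakly in $L^2$ to the density $u$ of the limit point, and $\|v_N\|^2\to\|u\|^2+\omega$ for some $\omega\ge0$. By Rellich's theorem, $\langle v_N,G_mv_N\rangle\to\langle u,G_mu\rangle$. Therefore
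\[
\D_T(u)+\kappa\omega T^\sigma/\sigma\le\tau\quad\text{for all }T .
\]
This forces $\omega=0$, so the convergence is strong. Hence $u\in\A$ and $\D(u)\le\tau$. Since also $u^*\in\A$, equality holds in the Riesz inequality for almost every $m$. Thus $u$ is a translate of $u^*$, and its barycentre is $0$.
\end{proof}

\begin{lem}
Assume \eqref{eq:small} and let $\rho_*:=\min\Rc$. The only radial nonincreasing minimiser of $\D$ on $\A$ is $\rho_*1_{B_{r_*}}$, where $\rho_*|B_{r_*}|=1$.
\end{lem}

\begin{proof}
Let $h(x):=\int_{|y|>1}K(x-y)\d y$, and let $\bar h$ be its mean over $B_1$. On $B_1$ we have $h(0)\le h(x)\le h(0)(1-|x|)^{-\sigma}$. Integrating the upper bound and using \eqref{eq:small},
\[
\frac{\bar h}{h(0)}\le\prod_{j=1}^d\frac j{j-\sigma}\le\frac2p .
\]
A radial nonincreasing $u\in\A$ has the form $\rho_*1_{B_r}+w$, with $w\ge0$ supported in $B_r$. Put $\xi:=\rho_*|B_r|=(r/r_*)^d\le1$, so that $\int w=1-\xi$. Expanding $\D(u)$ and dropping $\D(w)$ gives
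\begin{align*}
\D(u)&\ge\tfrac\lambda2\rho_*r^{-\sigma}\big(\xi\bar h+2(1-\xi)h(0)\big)\\
&\ge\D(\rho_*1_{B_{r_*}})\big(\xi^p+p\,\xi^{p-1}(1-\xi)\big).
\end{align*}
By strict concavity of $\xi\mapsto\xi^p$, the last factor exceeds $1$ unless $\xi=1$.
\end{proof}

\section{Reflection estimates and condensing potentials}\label{sec:reflect}

\subsection{The reflection inequality}\label{sec:refl-ineq}

Here $W$ need not be condensing. Fix a smooth radial probability density $\eta$ supported in $B_{\delta/4}$. For separated $Y$ let $f_Y:=\sum_{y\in Y}\eta(\cdot-y)$, so that $0\le f_Y\le\|\eta\|_\infty$. For $|x|\ge\delta$ put
\[
U(x):=W(x)+\lambda(K*\eta*\eta)(x),
\]
and note that $|K*\eta*\eta-K|\le C|x|^{-d-\sigma-1}$ there. Suppose that $\Lambda,R\ge1$ are such that
\begin{equation}\label{eq:param}
\sum_{y\in Y\setminus\{x\}}|W(x-y)|\le\Lambda,\qquad \lambda\ge\frac{\sigma R^\sigma}\Lambda,\qquad |U(z)|\le\frac{\Lambda R^\beta}{|z|^{d+\beta}}
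\end{equation}
for all separated $Y$, all $x\in Y$ and all $|z|\ge\delta$. Then $|e|\le\Lambda$. Every $W$ satisfies \eqref{eq:param} with $R=1$ and some $\Lambda$. Set
\[
\alpha:=\frac{\beta-\sigma}2,\qquad\gamma:=\frac{\beta+\sigma}{2\beta}\in\Big(\frac\sigma\beta,1\Big).
\]
In this subsection constants depend only on $d$, $\delta$, $\beta$, $\Lambda$ and a lower bound for $\alpha$.

For a separated periodic set $Z$, let $\rho(Z)$ be its density and $s(Z)$ its excess per unit volume. The latter is the sum of $\frac12\sum_{y\in Z\setminus\{x\}}W(x-y)-e$ over the points $x$ of a period cell, divided by the volume of the cell. By \eqref{eq:cut}, $S(Z\cap\Omega)/|\Omega|\to s(Z)$ along large cubes $\Omega$. Hence $s(Z)\ge0$.

Let $Y$ be a separated configuration and let $\ell\ge1$. Given a grid of side $\ell$, let $Y'$ be the set of $x\in Y$ with $\dist(x,\partial Q(x))\ge1$. By averaging we may, and always do, choose the grid so that
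\begin{equation}\label{eq:grid}
\#(Y\setminus Y')\le\frac C\ell\#Y,\qquad\sum_{x\in Y'}\dist(x,\partial Q(x))^{-\beta}\le C\ell^{-\beta}\#Y .
\end{equation}
Let $Z_Q$ be the set generated from $Y'\cap Q$ by repeated reflections in the faces of $Q$. It is separated and $2\ell\Z^d$-periodic, and by symmetry
\begin{equation}\label{eq:identity}
S(Y')-\ell^d\sum_Qs(Z_Q)=\frac12\sum_{x\in Y'}\Big(\sum_{y\in Y'\setminus Q(x)}-\sum_{y\in Z_{Q(x)}\setminus Q(x)}\Big)W(x-y).
\end{equation}

Write $f:=f_{Y'}$. Let $P$ be the orthogonal projection onto the functions that are constant on each cube, so that $Pf=\rho(Z_Q)$ on $Q$. Define $\widetilde G_m$ like $G_m$, but with the direct sum of the Neumann Laplacians of the cubes. Then
\begin{equation}\label{eq:bracket}
G_m\le\widetilde G_m,\qquad P\le\widetilde G_m\le P+(m\ell)^2 .
\end{equation}
Indeed, $\langle f,G_mf\rangle$ is the supremum of $2\langle f,\phi\rangle-\|\phi\|^2-m^{-2}\|\nabla\phi\|^2$ over $\phi\in H^1(\R^d)$, whereas for $\widetilde G_m$ the function $\phi$ may jump across faces. The other two inequalities hold because the first nonzero Neumann eigenvalue is $\pi^2/\ell^2$. The same gap gives $\|(1-P)G_m\|\le m\ell$, and so
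\begin{equation}\label{eq:PG}
|\langle f,G_mf\rangle-\langle Pf,G_mPf\rangle|\le2m\ell\|f\|^2 .
\end{equation}

\begin{thm}\label{thm:reflect}
With this notation,
\begin{equation}\label{eq:RI}
\ell^d\sum_Qs(Z_Q)+\kappa\int_0^\infty\langle f,(\widetilde G_m-G_m)f\rangle m^{\sigma-1}\d m\le S(Y)+C(R/\ell)^\beta\#Y .
\end{equation}
In particular, for every $t>0$,
\begin{equation}\label{eq:RI2}
\|Pf\|^2-\langle f,G_tf\rangle\le C(Rt)^{-\sigma}\big(S(Y)+(R/\ell)^\beta\#Y\big).
\end{equation}
\end{thm}

\begin{proof}
By the method of images, $\widetilde G_mf=G_m*f_{Z_Q}$ on $Q$. Hence
\[
\langle f,(\widetilde G_m-G_m)f\rangle=\sum_{x\in Y'}\Big(\sum_{y\in Z_{Q(x)}\setminus Q(x)}-\sum_{y\in Y'\setminus Q(x)}\Big)(G_m*\eta*\eta)(x-y).
\]
By \eqref{eq:yukawa}, the second term on the left of \eqref{eq:RI} is therefore exactly the contribution of $-\lambda K*\eta*\eta$ to \eqref{eq:identity}. The contribution of $U$ is at most $C(R/\ell)^\beta\#Y$ in absolute value, by \eqref{eq:param} and \eqref{eq:grid}. Also $S(Y')\le S(Y)+C\#Y/\ell$. This proves \eqref{eq:RI}.

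All terms on the left of \eqref{eq:RI} are nonnegative, and $\widetilde G_m-G_m\ge P-G_t$ for $m\le t$. Keeping only the integral over $(0,t)$ and using $\kappa/\sigma\ge cR^\sigma$, we obtain \eqref{eq:RI2}.
\end{proof}

The mean density that a particle sees at distance $1/t$ is measured by
\[
\Theta_Y(t):=\frac{\langle f_Y,G_tf_Y\rangle}{\#Y},
\]
which is nondecreasing in $t$.

\begin{lem}\label{lem:persist}
For every separated configuration $Y$ and all $0<t\le t_0\le1/R$,
\begin{equation}\label{eq:persist}
\Theta_Y(t_0)-\Theta_Y(t)\le C_1(Rt_0)^\alpha+\frac{C_1}{\sigma}(Rt)^{-\sigma}\frac{S(Y)}{\#Y}.
\end{equation}
If $\liminf_N\Theta_{X_N}(t_0)>C_1(Rt_0)^\alpha$ for some $t_0\le1/R$ and some choice of minimisers $X_N$, $N\ge1$, then $W$ is condensing.
\end{lem}

\begin{proof}
Let $t\le1/R$ and take $\ell=R(Rt)^{-\gamma}$. By \eqref{eq:grid} and \eqref{eq:bracket},
\[
\#Y\,\Theta_Y(2t)\le\|Pf\|^2+C\big((t\ell)^2+\ell^{-1}\big)\#Y ,
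\]
while $\#Y\,\Theta_Y(t)\ge\langle f,G_tf\rangle$. The exponents $\gamma\beta-\sigma$, $2-2\gamma$ and $\gamma$ are all at least $\alpha$. Hence \eqref{eq:RI2} gives
\[
\Theta_Y(2t)-\Theta_Y(t)\le C(Rt)^\alpha+C(Rt)^{-\sigma}S(Y)/\#Y .
\]
Summing over the values $2^{-j}t_0$ and using monotonicity proves \eqref{eq:persist}.

For the second statement take $t=\e N^{-1/d}$. Since $f_{X_N}$ is bounded and has integral $N$, we have $\Theta_{X_N}(t)\le C\int_{B_{C\e}}G_1$, which tends to $0$ with $\e$. For a small fixed $\e$, \eqref{eq:persist} then shows that $S_N/N^p$ is bounded below for large $N$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

By Theorem \ref{thm:char} it is enough to verify the criterion in Lemma \ref{lem:persist}.

\medskip\noindent\emph{Case} (A). After rescaling lengths and energies, $W=|x|^{-a}-\sigma K$. Take $\beta=\frac12\min\{1,a-d\}$ and $\sigma\le\beta/2$. In this case all constants depend only on $a$ and $d$.

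If the points of $Y\ni x$ are at mutual distance at least $r$, then $\sigma\sum_{y\ne x}K(x-y)\le Cr^{-d-\sigma}$. The proof of Lemma \ref{lem:sep} thus gives $\delta$ independent of $\sigma$, and \eqref{eq:param} holds with $R=1$ and $\Lambda$ independent of $\sigma$. For $h\ge1$ the lattice $h\Z^d$ has energy per particle at most $Ch^{-a}-ch^{-d-\beta}$. Fixing $h$ large, we get $e\le-c_1<0$.

For $|z|\ge\delta$ we have $K(z)\le C(K*\eta*\eta)(z)$ and $(G_m*\eta*\eta)(z)\le Cm^{-1}|z|^{-d-1}$. Split the integral in \eqref{eq:yukawa} at $t_0\le1$ and recall that $\kappa\le C\sigma$. This gives
\[
-E(X_N)\le\frac\sigma2\sum_{x\ne y}K(x-y)\le CN\,\Theta_{X_N}(t_0)+CN\sigma/t_0 .
\]
Hence $\liminf_N\Theta_{X_N}(t_0)\ge c_2-C\sigma/t_0$ with $c_2>0$. Choose first $t_0$ such that $C_1t_0^{\beta/4}<c_2/2$. Then choose $\sigma_0\le\beta/2$ such that $C\sigma_0/t_0<c_2/2$ and \eqref{eq:small} holds for $\sigma\le\sigma_0$. Since $\alpha\ge\beta/4$, the criterion is met.

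\medskip\noindent\emph{Case} (B). Now all constants depend on $W_0$ and $J$ but not on $R$. If the points of $Y$ are at mutual distance at least $r\le1$, then $\sum_{y\in Y}J_R(x-y)\le Cr^{-d}$. Thus $\delta$ can be taken independent of $R$. We have $\lambda=\lambda_0R^\sigma$, and \eqref{eq:param} holds with $\Lambda$ independent of $R$. To check its last inequality, bound the terms of $U$ separately for $|z|\le R$, and use the expansion of $J$ for $|z|\ge R$.

As $R\to\infty$, the energy per particle of $h\Z^d$, $h\ge1$, tends to a number at most $Ch^{-d-\beta}-\frac12\|J\|_1h^{-d}$. Hence $e\le-c_1<0$ for large $R$.

Take $Y=X_N$ and $\ell=R^{1/2}$. By the bound on $\nabla J$, replacing each particle with a uniform mass on its cube gives
\begin{align*}
\sum_{x,y\in Y'}J_R(x-y)&=\langle Pf,J_R*Pf\rangle+O(N\ell/R),\\
\sum_{x\in Y'}\sum_{y\in Z_{Q(x)}}J_R(x-y)&=\|J\|_1\|Pf\|^2+O(N\ell/R).
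\end{align*}
Since $W_0\ge0$ and $E(Y')\le-c_1N+o(N)+CN/\ell$, the first line implies that $\|Pf\|^2\ge c_2N$ for large $R$ and $N$. Next insert both lines in \eqref{eq:identity}, where $W_0$ contributes $O(\ell^{-\beta}N)$. Using $s(Z_Q)\ge0$ and $S_N=o(N)$, we find for large $N$ that
\[
\|J\|_1\|Pf\|^2-\langle Pf,J_R*Pf\rangle\le CR^{-\beta/2}N .
\]
The Fourier multiplier of the quadratic form on the left is
\[
\int\big(1-\cos(R\zeta\cdot x)\big)J(x)\d x\ge c\min\{1,R^2|\zeta|^2\}.
\]
For $t_0=\e/R$ with $\e\le1$, the multiplier of $1-G_{t_0}$ is at most $\e^{-2}\min\{1,R^2|\zeta|^2\}$. Together with \eqref{eq:PG}, this gives
\[
\liminf_N\Theta_{X_N}(\e/R)\ge c_2-C\e^{-2}R^{-\beta/2}.
\]
Choose first $\e$ with $C_1\e^\alpha<c_2/2$, and then $R_0$ large. The criterion is met for all $R\ge R_0$. \qed

\section{$\Gamma$-convergence of the excess energy}\label{sec:gamma}

It remains to prove Lemma \ref{lem:gamma}. We assume that $W$ is condensing, and we use Section \ref{sec:refl-ineq} with $R=1$.

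\subsection{Densities of the condensed phase}

Let $\Rc$ be the set of $\rho>0$ for which there are $\ell_j\to\infty$ and separated $\ell_j\Z^d$-periodic sets $Z_j$ with
\[
\rho(Z_j)\to\rho,\qquad\ell_j^\sigma s(Z_j)\to0 .
\]

\begin{lem}\label{lem:wells}
The set $\Rc$ is a nonempty compact subset of $(0,\infty)$, and the following hold.
\begin{enumerate}
\item For each $\e>0$ there is $c_\e>0$ such that, for large $\ell$, every separated $\ell\Z^d$-periodic set $Z$ with $\dist(\rho(Z),\Rc)\ge\e$ satisfies $s(Z)\ge c_\e\rho(Z)\ell^{-\sigma}$.
\item For each $\rho\in\Rc$ and each large $\ell$ there is a set $Z$ of the form $Z_Q$, with $Q$ of side $\ell$, such that $s(Z)\le C\ell^{-\beta}$ and $|\rho(Z)-\rho|\le C\ell^{-\alpha/2}$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $Z$ be nonempty, separated and $\ell\Z^d$-periodic. Every period cube $Q$ contains $n=\rho(Z)\ell^d$ of its points. Averaging \eqref{eq:cut} over the position of $Q$, we find one such that
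\[
c_0n^p\le S(Z\cap Q)\le\ell^ds(Z)+Cn\ell^{-\sigma}.
\]
Since $n^p=n\ell^{-\sigma}\rho(Z)^{-\sigma/d}$, there is $\rho_0>0$ such that
\begin{equation}\label{eq:dilute}
s(Z)\ge\rho(Z)\ell^{-\sigma}\quad\text{whenever }\rho(Z)\le\rho_0 .
\end{equation}
Thus $\Rc\subset[\rho_0,C]$, the upper bound coming from separation. The set $\Rc$ is closed by a diagonal argument.

Fix a large $\ell$ and apply \eqref{eq:RI} to a minimiser with $S_N\le\ell^{-\beta}N$. Some nonempty $Z_Q$ then has $s(Z_Q)\le C\ell^{-\beta}\rho(Z_Q)$, and so $\rho(Z_Q)>\rho_0$ by \eqref{eq:dilute}. Letting $\ell\to\infty$ shows that $\Rc\ne\emptyset$.

If (1) failed, there would be $\ell_j\to\infty$ and sets $Z_j$, with densities at distance at least $\e$ from $\Rc$, such that $\ell_j^\sigma s(Z_j)/\rho(Z_j)\to0$. By \eqref{eq:dilute} their densities would accumulate at a point of $\Rc$, which is absurd.

To prove (2), fix $\ell$ and take $Z_j$ as in the definition of $\Rc$. Put $t:=\ell^{-\alpha}/\ell_j$ and $Y:=Z_j\cap\Omega$, where $\Omega$ is a cube made of period cells. Choosing first $j$ and then $\Omega$ large, we may assume that
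\[
t\le\ell^{-1},\qquad|\rho(Z_j)-\rho|\le\ell^{-\alpha},\qquad S(Y)\le\min\{\ell^{-\beta},\ell^{-\alpha}t^\sigma\}\,\#Y .
\]
The $L^1$ Poincar\'e inequality on period cells gives $|G_t*f_{Z_j}-\rho(Z_j)|\le Ct\ell_j$. Hence $\Theta_Y(t)\le\rho+C\ell^{-\alpha}$, and by \eqref{eq:persist} a bound of the same form holds for $\Theta_Y(1/\ell)$. Applying \eqref{eq:RI2} at the value $1/\ell$, we obtain
\[
\|Pf\|^2\le(\rho+C\ell^{-\alpha})\#Y .
\]
Let $\Omega'$ be the union of the grid cubes that meet $\Omega$. For large $\Omega$ we have $\rho|\Omega'|\le(1+C\ell^{-\alpha})\#Y$, and therefore
\[
\int_{\Omega'}(Pf-\rho)^2=\|Pf\|^2-2\rho\,\#Y'+\rho^2|\Omega'|\le C\ell^{-\alpha}|\Omega'| .
\]
Together with \eqref{eq:RI}, this bounds by $C$ the average of $\ell^\beta s(Z_Q)+\ell^\alpha(\rho(Z_Q)-\rho)^2$ over the cubes $Q\subset\Omega'$. One of these cubes gives the required set.
\end{proof}

From now on $L:=N^{1/d}$ and $\ell:=L^\gamma$. Then $\ell=o(L)$ and $\ell^{-\beta}N=o(N^p)$.

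\subsection{Limsup inequality}

We prove Lemma \ref{lem:gamma}(1). Since $\sigma<1$, the functional $\D$ is finite on indicators of balls, so $\tau<\infty$. Fix a small $\e>0$ and take $u\in\A$ with $\D(u)\le\tau+\e$. After rearrangement, $u$ is radial and nonincreasing. Its support is a ball of volume at most $1/\rho_0$.

\emph{Step 1: reduction to a step function.} Round the positive values of $u$ monotonically to a finite $\e$-dense subset of $\Rc$, and call the result $v$. The difference $w=u-v$ is bounded by $\e$, and its $BV$ norm is bounded independently of $\e$. Hence $\|w(\cdot+z)-w\|^2\le C\e\min\{1,|z|\}$, and so $\D(w)\le C\e$. After a dilation by a factor $1+O(\e)$ we have
\[
v=\sum_j\rho_j1_{A_j},\qquad\int v=1+\e,\qquad\D(v)\le\tau+C\sqrt\e .
\]
Here $\rho_j\in\Rc$, and the $A_j$ are finitely many concentric shells filling a ball of radius at most $D_0$. The constant $D_0$ does not depend on $\e$.

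\emph{Step 2: filling the shells.} Let $Z_j$ be the set that Lemma \ref{lem:wells}(2) gives for $\rho_j$. Translate these sets so that they are built on a common grid of side $\ell$. Let $\Omega_j$ be the union of the grid cubes contained in $LA_j$, and put $Y:=\bigcup_j(Z_j\cap\Omega_j)$. This configuration is separated, because its points are at distance at least $1$ from the faces of the grid. It has $(1+\e+o(1))N$ points, and
\[
S(Y)=\sum_js(Z_j)|\Omega_j|+\frac12\sum_j\sum_{x\in Z_j\cap\Omega_j}\Big(\sum_{y\in Y\setminus\Omega_j}-\sum_{y\in Z_j\setminus\Omega_j}\Big)W(x-y).
\]
The first sum is $o(N^p)$.

For $1\le t\le L$, at most $C_vtL^{d-1}$ points of $Y$ lie within distance $t$ of $\partial\Omega_j$, with $C_v$ depending on $v$. By \eqref{eq:tail}, the points $x$ within distance $\e'L$ of $\partial\Omega_j$ thus contribute at most $C_v(\e')^{1-\sigma}N^p$ to the second sum. The remaining terms, divided by $N^p$, are Riemann sums. They converge by Hypothesis \ref{hyp:tail}, the tails being controlled by \eqref{eq:tail}. Letting $N\to\infty$ and then $\e'\to0$, we get
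\[
\frac{S(Y)}{N^p}\to\frac\lambda2\iint v(x)\big(v(x)-v(y)\big)K(x-y)\d x\d y=\D(v).
\]

\emph{Step 3: adjusting the number of particles.} Choose a hyperplane with exactly $N$ points of $Y$ on one side, and let $A$ be the set of the other points. Then $\#A\le2\e N$ for large $N$. In \eqref{eq:cut}, separate the points of $A$ according to whether their distance to the hyperplane exceeds $\e L$. This gives
\[
\bar I(A,Y\setminus A)\le CL^{d-1}(\e L)^{1-\sigma}+C\e N(\e L)^{-\sigma}\le C\e^{1-\sigma}N^p .
\]
Since $S(A)\ge0$, we conclude that $S(Y\setminus A)\le S(Y)+C\e^{1-\sigma}N^p$. A diagonal argument in $\e$ finishes the proof.

\subsection{Liminf inequality}

We prove Lemma \ref{lem:gamma}(2) and (3). Apply Theorem \ref{thm:reflect} to $Y=X_N$, and put $u_N(x):=(Pf)(Lx)$. These functions are uniformly bounded. By \eqref{eq:grid}, $\int u_N\to1$ and $\nu_{X_N}-u_N\d x\to0$ weakly-$*$. In \eqref{eq:RI} keep only $m\le T/L$, and use $\widetilde G_m\ge P$ and \eqref{eq:PG}. After rescaling we obtain
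\begin{equation}\label{eq:liminf}
\frac{\ell^d}{N^p}\sum_Qs(Z_Q)+\D_T(u_N)\le\frac{S_N}{N^p}+o(1).
\end{equation}
The right-hand side is bounded, by the limsup inequality. By Lemma \ref{lem:wells}(1), it follows that for each $\e>0$
\[
\int_{\{\dist(u_N,\Rc)\ge\e\}}u_N\le C_\e(\ell/L)^\sigma\to0 .
\]
Let $\e_N\to0$ slowly. Define $v_N(x)$ as a point of $\Rc$ nearest to $u_N(x)$ if $\dist(u_N(x),\Rc)<\e_N$, and as $0$ otherwise. Then $u_N-v_N\to0$ in $L^1$, and hence in $L^2$. Statement (2) now follows from \eqref{eq:liminf}.

For (3), pass to a subsequence along which $S_N/N^p$ tends to its lower limit. The rearrangements $v_N^*$ are uniformly bounded and supported in a fixed ball. By Helly's theorem, a further subsequence converges almost everywhere and in $L^2$ to some $v\in\A$. By the Riesz inequality and (2),
\[
\D_T(v)\le\liminf_NS_N/N^p\quad\text{for every }T.
\]
Letting $T\to\infty$ gives $\tau\le\liminf_NS_N/N^p$. Together with (1), this proves (3). \qed

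\begin{thebibliography}{99}

\bibitem{AFS} Y. Au Yeung, G. Friesecke and B. Schmidt. Minimizing atomic configurations of short range pair potentials in two dimensions: crystallization in the Wulff shape. \emph{Calc. Var. Partial Differential Equations} 44 (2012).

\bibitem{Blanc} X. Blanc. Lower bound for the interatomic distance in Lennard-Jones clusters. \emph{Comput. Optim. Appl.} 29 (2004).

\bibitem{BL} X. Blanc and M. Lewin. The crystallization conjecture: a review. \emph{EMS Surv. Math. Sci.} 2 (2015). Section numbers refer to arXiv:1504.01153.

\bibitem{CRS} L. Caffarelli, J.-M. Roquejoffre and O. Savin. Nonlocal minimal surfaces. \emph{Comm. Pure Appl. Math.} 63 (2010).

\bibitem{CP} J. A. Ca\~nizo and F. S. Patacchini. Discrete minimisers are close to continuum minimisers for the interaction energy. \emph{Calc. Var. Partial Differential Equations} 57 (2018).

\bibitem{CKL} M. Cicalese, L. Kreutz and G. P. Leonardi. Emergence of Wulff-crystals from atomistic systems on the FCC and HCP lattices. \emph{Comm. Math. Phys.} 402 (2023).

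\bibitem{CKMRV} H. Cohn, A. Kumar, S. D. Miller, D. Radchenko and M. Viazovska. Universal optimality of the $E_8$ and Leech lattices and interpolation formulas. \emph{Ann. of Math.} 196 (2022).

\bibitem{FT} L. Flatley and F. Theil. Face-centered cubic crystallization of atomistic configurations. \emph{Arch. Ration. Mech. Anal.} 218 (2015).

\bibitem{FILS} J. Fr\"ohlich, R. Israel, E. H. Lieb and B. Simon. Phase transitions and reflection positivity. I. \emph{Comm. Math. Phys.} 62 (1978).

\bibitem{GR} C. S. Gardner and C. Radin. The infinite-volume ground state of the Lennard-Jones potential. \emph{J. Stat. Phys.} 20 (1979).

\bibitem{GLL} A. Giuliani, J. L. Lebowitz and E. H. Lieb. Ising models with long-range antiferromagnetic and short-range ferromagnetic interactions. \emph{Phys. Rev. B} 74 (2006).

\bibitem{HR} R. C. Heitmann and C. Radin. The ground state for sticky disks. \emph{J. Stat. Phys.} 22 (1980).

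\bibitem{JKM} S. Jansen, W. K\"onig and B. Metzger. Large deviations for cluster size distributions in a continuous classical many-body system. \emph{Ann. Appl. Probab.} 25 (2015).

\bibitem{KP} A. Kubin and M. Ponsiglione. Attractive Riesz potentials acting on hard spheres. \emph{Nonlinearity} 34 (2021).

\bibitem{LL} E. H. Lieb and M. Loss. \emph{Analysis}. Second edition, American Mathematical Society, 2001.

\bibitem{OAI} OpenAI. Triangular minimality for planar Coulomb renormalized energy. Preprint, 2026, github.com/openai/math.

\bibitem{Theil} F. Theil. A proof of crystallization in two dimensions. \emph{Comm. Math. Phys.} 262 (2006).

\bibitem{Xue} G. L. Xue. Minimum inter-particle distance at global minimizers of Lennard-Jones clusters. \emph{J. Global Optim.} 11 (1997).

\end{thebibliography}

\end{document}
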